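# Short-time expansions at a positive time for scalar fractional SDEs: an elementary proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ solve a scalar equation driven by a fractional Brownian motion with Hurst index $H>1/2$. The main theorem of Darses and Nourdin (2008) states that, for $t>0$, the quantity $\mathrm E[f(X_{t+h})-f(X_t)\mid X_t]$ has an expansion in the powers $h^{2mH+n}$. We give a self-contained proof that uses neither the Girsanov theorem nor the Malliavin calculus. For irrational $H$, it yields the full statement, in every $L^p$ with $p<\infty$. For rational $H$, the statement is false: we prove an expansion to all orders with logarithms, and we find the exact order at which they can first appear. Short proofs of the other expansion results of that paper are included.

*Keywords:* asymptotic expansion; conditional expectation; fractional Brownian motion; logarithmic term; stochastic differential equation

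## 1. Introduction

Let $B$ be a fractional Brownian motion with Hurst index $H\in(1/2,1)$, and consider
$$X_t=x+\int_0^t b(X_s)\,\mathrm ds+B_t,\qquad t\ge0. \tag{1}$$
Here $b$ lies in $C_b^\infty$, the space of smooth functions that are bounded together with all their derivatives. For $f\in C_b^\infty$, put $\Delta_hf(X_t)=f(X_{t+h})-f(X_t)$. We are interested in the behaviour, as $h\downarrow0$, of
$$P_tf(h)=\mathrm E[\Delta_hf(X_t)],\qquad \widehat P_tf(h)=\mathrm E[\Delta_hf(X_t)\mid\mathscr F^X_t],\qquad \widetilde P_tf(h)=\mathrm E[\Delta_hf(X_t)\mid X_t],$$
where $\mathscr F^X$ is the filtration of $X$. As observed in [5], an equation with a diffusion coefficient $\sigma\in C_b^\infty$ such that $\inf|\sigma|>0$ is brought to the form (1) by the map $y\mapsto\int_0^y\mathrm dz/\sigma(z)$.

At $t=0$ the three quantities agree. Baudoin and Coutin [2] and Neuenkirch, Nourdin, Rößler and Tindel [12] expanded them in powers $h^\lambda$, with $\lambda$ in
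$$\Lambda=\{2mH+n:\ m,n\in\mathbb N\},\qquad \mathbb N=\{0,1,2,\dots\}.$$
Positive times were considered by Darses and Nourdin [5], following their work [4] on stochastic derivatives. They showed that $\widehat P_tf(h)$ has no expansion in powers of $h$. Their main result, Theorem 2(1) of [5], asserts that $\widetilde P_tf(h)$ does have one, with exponents in $\Lambda$. Its proof combines a Girsanov transformation, the fractional Itô formula and Malliavin integration by parts, and it ends with a recursion that is only indicated. We know of no other proof.

The assertion needs a correction. To see why, let $H=3/4$. Correlations between the times $t-u$, $t$ and $t+h$ produce integrals such as
$$\int_0^t u^{3/2}(u+h)^{3/2}\,\mathrm du .$$
The binomial expansion of the integrand for $u>h$ contains $\frac3{128}h^4u^{-1}$, so the integral contains $-\frac3{128}h^4\log h$. We will show that such terms do not cancel in general. Set
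$$\kappa=\text{the smallest positive integer of the form }2mH,\ m\in\mathbb N,$$
with $\kappa=\infty$ if $H$ is irrational. We prove that the expansion of [5] is valid at every order below $\kappa+1$, and hence at all orders for irrational $H$. For each rational $H$ it can fail at order $\kappa+1$, and it becomes valid at all orders once powers of $\log h$ are allowed.

Our proof rests on a single Taylor expansion, made at the earlier time $t-\sqrt h$. Given the past of that time, the noise is Gaussian and its mean is a power series, so each Taylor term is an explicit integral. This approximates the quantity of interest on $[h/4,h]$ by a combination of powers and logarithms. The coefficients depend on $h$, but we never have to study them: approximations on overlapping intervals automatically fit together into one expansion.

The individual devices are borrowed. Conditioning on a slightly earlier past is used in shifted stochastic sewing [8, 11]. Ordering the variables of an integral by size goes back to Hepp [9], and reading logarithms from multiple poles is standard Mellin analysis [6]. The patching lemma is Campanato's dyadic argument [3]. Balancing an approximation against Fourier decay is in the spirit of Fournier and Printems [7] and Bally and Caramellino [1].

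Section 2 contains three elementary lemmas. Section 3 deals with $\widehat P_tf(h)$. The main theorem is stated and proved in Section 4, which does not depend on Section 3.

## 2. Preliminaries

The covariance of $B$ is $\mathrm E[B_sB_{s'}]=\frac12(|s|^{2H}+|s'|^{2H}-|s-s'|^{2H})$. Only the law of $B$ matters, so we may use the representation of Mandelbrot and Van Ness [10]:
$$B_s=c_H\int_{\mathbb R}\big[(s-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big]\,\mathrm dW_r,\qquad s\in\mathbb R, \tag{2}$$
where $W$ is a two-sided Brownian motion and $c_H$ is a constant. We will use twice the fact that
$$\sum_{n\ge0}\Big|\binom{\alpha}{n}\Big|<\infty\qquad\text{for }\alpha>0. \tag{3}$$

The letter $C$ denotes constants that never depend on the variables $h,\delta,\varepsilon,a,\xi$ below. They depend on $b$ only through upper bounds on $b$ and its derivatives.

**Lemma 1.** *Let $w,\bar w$ be continuous on $[s_0,s_1]$, and let $y_s=y_s(u,v)$ solve*
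$$y_s=\bar w_s+uw_s+v\int_{s_0}^sb(y_r)\,\mathrm dr .$$
*Then $y_s$ is smooth in $(u,v)$. For $u\in\mathbb R$ and $|v|\le1$, its partial derivatives of order $n\ge1$ are bounded by $C(1+\|w\|_\infty)^n$, where $C$ does not depend on $w$ or $\bar w$.*

**Proof.** The function $y-\bar w-uw$ solves an ordinary differential equation that depends smoothly on $(u,v)$. A derivative of $y$ of order $n$ solves a linear integral equation with coefficient $vb'(y_r)$. Its source is either $w$, or an integral of bounded multiples of products of lower derivatives whose orders add up to at most $n$. Induction and Gronwall's lemma give the bound. $\square$

For $t>0$ and $\xi\in\mathbb R$, define
$$F_\xi(h)=\mathrm E\big[e^{\mathrm i\xi X_t}f(X_{t+h})\big].$$

**Lemma 2.** *The law of $X_t$ is equivalent to Lebesgue measure. Moreover, for every $M\in\mathbb N$ and $h\in[0,1]$,*
$$|F_\xi(h)|\le C(1+|\xi|)^{-M}.$$

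**Proof.** Let $Y=t^{-H}B_t$ and $\ell_s=\mathrm E[B_sY]$. The process $B-Y\ell$ is independent of the standard Gaussian variable $Y$. Freeze this process, and regard $X_s$, $s\le t+1$, as a function of the value $u$ of $Y$. By Lemma 1, all its $u$-derivatives have deterministic bounds.

On $[0,t]$, the function $\ell$ increases from $0$ to $t^H$. Hence
$$\partial_uX_t=\int_0^t\exp\Big(\int_s^tb'(X_r)\,\mathrm dr\Big)\mathrm d\ell_s\ \ge\ t^He^{-t\|b'\|_\infty}.$$
So $u\mapsto X_t$ is a diffeomorphism of $\mathbb R$, which proves the first claim. For the second, integrate by parts $M$ times in the Gaussian integral over $u$, using $e^{\mathrm i\xi X_t}=(\mathrm i\xi\,\partial_uX_t)^{-1}\partial_ue^{\mathrm i\xi X_t}$. $\square$

We next give a test for the existence of an expansion. Given $N>0$ and $d\in\mathbb N$, let $V=V_{N,d}$ be the finite-dimensional space spanned by the functions
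$$h^\lambda(\log h)^j,\qquad \lambda\in\Lambda\cap[0,N],\quad 0\le j\le d,\quad j=0\ \text{ if }\lambda<\kappa+1. \tag{4}$$
This space is invariant under the dilations $h\mapsto ch$, and its elements are determined by their values on any interval. We can therefore fix points $a_1,\dots,a_J\in[1/4,1]$ and functions $L_1,\dots,L_J\in V$ such that $Q=\sum_iQ(a_i)L_i$ for all $Q\in V$.

For a function $F$ with values in a Banach space $E$, consider the interpolation error
$$\mathcal R_{a,h}F=F(ah)-\sum_{i=1}^JL_i(a)F(a_ih),\qquad a\in[1/4,1].$$
It is linear in $F$, it vanishes for $F\in V$, and its norm is at most $C\sup_{[h/4,h]}\|F\|$.

**Lemma 3.** *Let $\gamma>0$. Suppose that $\|\mathcal R_{a,h}F\|\le Ch^\gamma$ for all $a\in[1/4,1]$ and all small $h$. Then there is a combination $Q$ of the functions (4), with coefficients in $E$, such that $F(h)=Q(h)+O(h^{\gamma'})$ for every $\gamma'<\gamma$.*

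**Proof.** Put $h_n=2^{-n}$ and $Q_n(h)=\sum_iL_i(h/h_n)F(a_ih_n)$. By assumption, $F-Q_n=O(h_n^\gamma)$ on $[h_n/4,h_n]$. Thus the function $a\mapsto(Q_{n+1}-Q_n)(ah_n)$ is $O(h_n^\gamma)$ on $[1/4,1/2]$. Its coefficients in the basis (4) are fixed linear combinations of its values there, so they are also $O(h_n^\gamma)$. Substituting $a=h/h_n$, we find that the coefficient of $h^\lambda(\log h)^j$ in $Q_{n+1}-Q_n$ is $O(n^dh_n^{\gamma-\lambda})$.

If $\lambda<\gamma$, the corresponding coefficient of $Q_n$ converges with error $O(n^dh_n^{\gamma-\lambda})$, and we take its limit as the coefficient of $Q$. If $\lambda\ge\gamma$, it is $O(n^{d+1}h_n^{\gamma-\lambda})$, and we take $0$. Then $Q_n-Q=O(n^{2d+1}h_n^\gamma)$ on $[h_n/4,h_n]$, which proves the lemma. $\square$

The functions $h^\lambda(\log h)^j$ form an asymptotic scale. The coefficients of an expansion in this scale are therefore unique, even if the remainder is only controlled in probability.

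## 3. Absence of an expansion for $\widehat P_tf(h)$

The following is Theorem 1 of [5], where $f'\ne0$ almost everywhere is assumed. It rules out any expansion in powers of $h$ with a non-zero leading term.

**Theorem 1.** *Let $t>0$ and let $f\in C_b^\infty$ be non-constant. Then $h^{-\alpha}\widehat P_tf(h)$ tends to $0$ in $L^2$ if $\alpha<H$, and has no limit in $L^2$ if $\alpha\ge H$.*

**Proof.** Equation (1) shows that $X$ and $B$ generate the same filtration. Therefore $U_h=h^{-H}\mathrm E[B_{t+h}-B_t\mid\mathscr F_t^X]$ is a centred Gaussian variable in the closed span of $\{B_s:0\le s\le t\}$, and $\|U_h\|_2\le1$. Taylor's formula gives
$$h^{-H}\widehat P_tf(h)=f'(X_t)U_h+O(h^{1-H})\qquad\text{in }L^2 .$$
This settles the case $\alpha<H$. Convergence for some $\alpha\ge H$ would force $f'(X_t)U_h$ to converge in $L^2$. Since $\mathrm E[U_hB_s]=O(h^{1-H})$ for $0\le s\le t$, the variables $U_h$ tend weakly to $0$, so the limit would be $0$.

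However, for $h\le t$,
$$\|U_h\|_2\ge h^{-H}\mathrm E[U_h(B_t-B_{t-h})]=2^{2H-1}-1=:c>0 .$$
Hence $\mathbf P(|U_h|\le\eta)\le\eta/c$ for every $\eta>0$, and
$$\mathbf P\big(|f'(X_t)U_h|>\eta^2\big)\ge\mathbf P\big(|f'(X_t)|>\eta\big)-\eta/c .$$
The right-hand side does not depend on $h$, and by Lemma 2 it is positive for small $\eta$. This is a contradiction. $\square$

## 4. The asymptotic expansion of $\widetilde P_tf(h)$

Put $D_0g=bg'$, $D_1g=g'$, $B^{(0)}_s=s$ and $B^{(1)}_s=B_s$. For $I=(i_1,\dots,i_k)\in\{0,1\}^k$, let $|I|=i_1+\dots+i_k$ and
$$\Gamma_I(f,b)=D_{i_k}\cdots D_{i_1}f,\qquad c_I=\mathrm E\int_{0<t_1<\dots<t_k<1}\mathrm dB^{(i_1)}_{t_1}\cdots\mathrm dB^{(i_k)}_{t_k},$$
where the integrals are Young integrals.

**Theorem 2.** *Let $b,f\in C_b^\infty$.*

1. *Let $t>0$. There are polynomials $Z_\lambda$, $\lambda\in\Lambda\setminus\{0\}$, whose coefficients are $X_t$-measurable random variables with moments of all orders, such that for every $\gamma>0$ and $1\le p<\infty$,*
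$$\widetilde P_tf(h)=\sum_{\lambda\in\Lambda,\ 0<\lambda\le\gamma}Z_\lambda(\log h)\,h^\lambda+o(h^\gamma)\qquad\text{in }L^p. \tag{5}$$
*If $\lambda<\kappa+1$, then $Z_\lambda$ does not depend on $\log h$. In particular, (5) contains no logarithm when $H$ is irrational.*

2. *Let $t=0$. For every $\gamma>0$,*
$$P_0f(h)=\widehat P_0f(h)=\widetilde P_0f(h)=\sum_{0<2mH+n\le\gamma}\Bigg(\sum_{I\in\{0,1\}^{2m+n},\ |I|=2m}c_I\,\Gamma_I(f,b)(x)\Bigg)h^{2mH+n}+o(h^\gamma).$$

3. *For every rational $H\in(1/2,1)$ and every $t>0$, one can choose $x$, $b$ and $f$ so that the coefficient of $h^{\kappa+1}\log h$ in (5) is not almost surely zero.*

**Remark 1.** When there are no logarithms, (5) with $\gamma=2mH+n$ is formula (15) of [5]. By point (3) and uniqueness of the coefficients, that formula cannot hold in general when $H$ is rational and $\gamma\ge\kappa+1$. Taking expectations in (5) gives an expansion of $P_tf(h)$.

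### 4.1. Proof of Theorem 2, point (2)

This is the usual argument of [2, 12], and the only proof in which Young integrals [13] are needed. Fix $\alpha\in(1/2,H)$, and let $\|\cdot\|_\alpha$ be the Hölder norm on $[0,1]$, including the supremum norm. We use the chain rule, Young's inequality $\|\int_0^\cdot y\,\mathrm dw\|_\alpha\le C\|y\|_\alpha\|w\|_\alpha$, and the fact that $\|B\|_\alpha$ has moments of all orders.

For $h\le1$, let $y_s=x+h^HB_s+h\int_0^sb(y_r)\,\mathrm dr$. By self-similarity, $y_1$ has the law of $X_h$. Iterating the identity $\mathrm dg(y_s)=hD_0g(y_s)\,\mathrm ds+h^HD_1g(y_s)\,\mathrm dB_s$ gives
$$f(y_1)=f(x)+\sum_{k=1}^{K-1}\sum_{I\in\{0,1\}^k}h^{H|I|+k-|I|}\,\Gamma_I(f,b)(x)\int_{1>t_1>\dots>t_k>0}\mathrm dB^{(i_1)}_{t_1}\cdots\mathrm dB^{(i_k)}_{t_k}+\rho .$$
By Young's inequality, $|\rho|\le Ch^{KH}(1+\|B\|_\alpha)^{K+1}$. The displayed integral has mean $c_I$, because $(B_1-B_{1-s})_{s\in[0,1]}$ has the law of $B$. Also $c_I=0$ for odd $|I|$, because $-B$ has the law of $B$. Take expectations, with $KH>\gamma$. $\square$

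### 4.2. Proof of Theorem 2, point (1)

Fix $t>0$ and $N>0$ with $N\notin\Lambda$. For $0<\delta\le\min(1,t)$, put
$$\omega_s=\delta^{-H}(B_{t+\delta s}-B_t),\qquad s\in[-1,1].$$
This process is given by (2), with $W$ replaced by the Brownian motion $W'_r=\delta^{-1/2}(W_{t+\delta r}-W_t)$. Let $\mathscr G$ be generated by the increments of $W'$ on $(-\infty,-1]$. Then $X_{t-\delta}$ is $\mathscr G$-measurable.

An *elementary integral of dimension $l\ge0$* is a function of $\varepsilon\in(0,1]$ of the form
$$S(\varepsilon)=\int_{-1<s_1<\dots<s_{l'}<0<s_{l'+1}<\dots<s_l<\varepsilon}\Pi(\omega_{-1},\omega_\varepsilon,\omega_{s_1},\dots,\omega_{s_l})\,\mathrm ds_1\cdots\mathrm ds_l,$$
where $0\le l'\le l$ and $\Pi$ is a monomial.

**Lemma 4.** *Let $S$ be an elementary integral of dimension $l\le d$, and let $\Phi$ be bounded and $\mathscr G$-measurable. Then, for $V=V_{N,d}$,*
$$\big|\mathcal R_{a,\varepsilon}\,\mathrm E[\Phi S(\cdot)]\big|\le C\|\Phi\|_\infty\,\varepsilon^N,\qquad 0<\varepsilon\le1 .$$

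**Proof.** (i) *Gaussian moments.* Apply the binomial series to the kernel in (2) on $r<-1$. For $|s|\le1$, we obtain
$$\bar\omega_s:=\mathrm E[\omega_s\mid\mathscr G]=\sum_{n\ge1}\zeta_ns^n,\qquad \zeta_n=c_H\binom{H-1/2}{n}\int_{-\infty}^{-1}|r|^{H-1/2-n}\,\mathrm dW'_r .$$
The Wiener integral has variance $1/(2n-2H)$. By (3), $\sum_n\|\zeta_n\|_q<\infty$ for every $q<\infty$.

Given $\mathscr G$, the process $\omega$ is Gaussian with mean $\bar\omega$ and covariance
$$\tfrac12\big(|s|^{2H}+|s'|^{2H}-|s-s'|^{2H}\big)-\mathrm E[\bar\omega_s\bar\omega_{s'}].$$
Gaussian moments are polynomials in the means and covariances. By Hölder's inequality, $\mathrm E[\Phi\,\Pi]$ is therefore a finite sum of terms
$$A(\varepsilon,s_1,\dots,s_l)\prod|s-s'|^{2H}. \tag{6}$$
Here $A$ is a power series whose coefficients have absolute sum at most $C\|\Phi\|_\infty$. The product runs over a finite list of pairs of points from $\{0,\varepsilon,s_1,\dots,s_l\}$, repetitions being allowed. The factors $(1+s)^{2H}$ coming from the point $-1$ have been absorbed into $A$ by means of (3).

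(ii) *Reduction to monomials.* Split the domain of integration according to the number $k$ of variables smaller than $-\varepsilon$. Write these variables as $-r_1,\dots,-r_k$, where
$$r_0:=\varepsilon<r_1<\dots<r_k<1 .$$
Write the others as $r_0\tau_i$, so that $\tau$ ranges over a fixed subset of $[-1,1]^{l-k}$. The volume element becomes $r_0^{l-k}r_1\cdots r_k\,\mathrm d\tau\prod_{j=1}^k\mathrm dr_j/r_j$.

Each factor $|s-s'|^{2H}$ in (6) is now either $r_0^{2H}$ times a bounded function of $\tau$, or
$$r_j^{2H}(1-c\,r_i/r_j)^{2H},\qquad 0\le i<j\le k,$$
where $c\in[-1,1]$ depends only on $\tau$. Expand these factors in binomial series and integrate in $\tau$. By (3), $\mathrm E[\Phi S(\varepsilon)]$ is a series in the integrals
$$I(\varepsilon)=\int_{\varepsilon=r_0<r_1<\dots<r_k<1}r_0^{e_0}\cdots r_k^{e_k}\,\frac{\mathrm dr_1}{r_1}\cdots\frac{\mathrm dr_k}{r_k},\qquad k\le l .$$
The coefficients of the series do not depend on $\varepsilon$, and their absolute sum is at most $C\|\Phi\|_\infty$.

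We need two properties of the partial sums $\lambda_j=e_0+\dots+e_j$:
$$\lambda_j\in\Lambda,\qquad\text{and}\qquad \lambda_i=\lambda_j\text{ with }i<j\ \Longrightarrow\ \lambda_j\ge\kappa+1. \tag{7}$$
To check them, let $\mu_j$ be the number of factors $r_j^{2H}$. Apart from these factors, the monomial consists of $r_1\cdots r_k$, of non-negative integer powers of the $r_j$, and of ratios $r_i/r_j$ with $i<j$ and $\mu_j\ge1$. A ratio contributes $0$ or $1$ to each partial sum, so
$$\lambda_j\in2H(\mu_0+\dots+\mu_j)+j+\mathbb N .$$
Moreover, $e_j\ge1$ whenever $j\ge1$ and $\mu_j=0$. Thus, if $e_{i+1}+\dots+e_j=0$, the number $2H(\mu_{i+1}+\dots+\mu_j)$ is both positive and an integer. It is then at least $\kappa$, and (7) follows.

(iii) *The monomial integrals.* Put $r_{k+1}=1$. Then $\prod_jr_j^{e_j}=\prod_{j=0}^k(r_j/r_{j+1})^{\lambda_j}$. In particular $0\le I(\varepsilon)\le|\log\varepsilon|^k$, so we may apply $\mathcal R_{a,\varepsilon}$ to the series term by term. It remains to show that $I$ differs from an element of $V$ by at most $C\varepsilon^N$, uniformly in the exponents.

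For $k=0$ this is clear, since $I=\varepsilon^{\lambda_0}$. For $k\ge1$, take the ratios $r_j/r_{j+1}\in(0,1)$ as variables to get
$$\int_0^1I(\varepsilon)\,\varepsilon^{-z}\,\frac{\mathrm d\varepsilon}{\varepsilon}=\prod_{j=0}^k\frac1{\lambda_j-z},\qquad\operatorname{Re}z<0 .$$
The product is integrable on vertical lines that avoid its poles, so Mellin inversion gives
$$I(\varepsilon)=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}z=-1}\frac{\varepsilon^z\,\mathrm dz}{\prod_j(\lambda_j-z)} .$$
Move the line to $\operatorname{Re}z=N$. The poles lie in $\Lambda$ and have order at most $d+1$, and by (7) those below $\kappa+1$ are simple. The residues therefore belong to $V$. The remaining integral is bounded by
$$\varepsilon^N\int_{\mathbb R}\big(\operatorname{dist}(N,\Lambda)^2+\eta^2\big)^{-(k+1)/2}\,\mathrm d\eta\le C\varepsilon^N.\qquad\square$$

**Lemma 5.** *There are integers $d$ and $n$, depending only on $N$ and $H$, such that for $V=V_{N,d}$ and $0<h\le\min(1,t^2)$,*
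$$|\mathcal R_{a,h}F_\xi|\le C(1+|\xi|)^nh^{N/2}.$$

**Proof.** We have $X_{t+\delta s}=y_s(\delta^H,\delta)$, where
$$y_s(u,v)=X_{t-\delta}+u(\omega_s-\omega_{-1})+v\int_{-1}^sb(y_r(u,v))\,\mathrm dr .$$
Let $n=\lceil N/H\rceil$. Expand $e^{\mathrm i\xi y_0}f(y_\varepsilon)$ in $(u,v)$ at the origin, up to order $n-1$. By Lemma 1, the remainder at $(\delta^H,\delta)$ has $L^1$ norm at most $C(1+|\xi|)^n\delta^N$.

At the origin, $y_s=X_{t-\delta}$, $\partial_uy_s=\omega_s-\omega_{-1}$, $\partial_u^iy_s=0$ for $i\ge2$, and
$$\partial_u^i\partial_v^jy_s=j\int_{-1}^s\partial_u^i\partial_v^{j-1}[b(y_r)]\,\mathrm dr,\qquad j\ge1 .$$
A product of integrals over simplices is a sum of such integrals, as one sees by ordering the variables. By induction, each of these derivatives is thus a finite sum of terms of one form: a polynomial in $b(X_{t-\delta}),b'(X_{t-\delta}),\dots$, times the integral over $\{-1<s_1<\dots<s_l<s\}$ of a monomial in $\omega_{-1},\omega_{s_1},\dots,\omega_{s_l},\omega_s$.

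Multiply such terms for $s=0$ and $s=\varepsilon$, and split the domains according to the order and the signs of the variables. We obtain
$$F_\xi(\delta\varepsilon)=\sum_i\mathrm E[\Phi_iS_i(\varepsilon)]+O\big((1+|\xi|)^n\delta^N\big),\qquad 0<\varepsilon\le1 .$$
The $S_i$ form a finite list of elementary integrals that depends only on $n$. The $\Phi_i$ are functions of $(X_{t-\delta},\xi,\delta)$, bounded by $C(1+|\xi|)^n$, and they do not depend on $\varepsilon$.

Let $d$ be the largest dimension of the $S_i$. For $h\le\delta$, Lemma 4 gives
$$|\mathcal R_{a,h}F_\xi|\le C(1+|\xi|)^n\big((h/\delta)^N+\delta^N\big).$$
Choose $\delta=\sqrt h$. $\square$

We can now prove point (1). Consider the random variables
$$\varrho=f(X_{t+ah})-\sum_iL_i(a)f(X_{t+a_ih}),\qquad \Theta=\mathrm E[\varrho\mid X_t].$$
Both are bounded by a constant. Since $V$ contains the constants, $\Theta=\mathcal R_{a,h}\widetilde P_tf$.

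The signed measure $\nu(\mathrm dy)=\mathrm E[\Theta;X_t\in\mathrm dy]$ has Fourier transform $\mathcal R_{a,h}F_\xi$. Take the geometric mean of the bounds in Lemma 5 and in Lemma 2, with $M=n+4$:
$$|\mathcal R_{a,h}F_\xi|\le Ch^{N/4}(1+|\xi|)^{-2}.$$
Hence $\nu$ has a density bounded by $Ch^{N/4}$. As $\Theta$ is a function of $X_t$, we have for every $K>0$
$$\mathrm E|\Theta|\le|\nu|([-K,K])+C\,\mathbf P(|X_t|>K)\le C\big(Kh^{N/4}+K^{-1}\big).$$
Take $K=h^{-N/8}$. Since $\Theta$ is bounded, it follows that
$$\|\mathcal R_{a,h}\widetilde P_tf\|_p\le Ch^{N/(8p)}.$$

Given $\gamma$ and $p$, choose $N>8p\gamma$ and apply Lemma 3 in the space of $X_t$-measurable elements of $L^p$. The terms with $\lambda>\gamma$ are $o(h^\gamma)$, and the constant term vanishes because $\widetilde P_tf(h)\to0$. This is (5). By uniqueness, the coefficients do not depend on $N$ or $p$. The statement on logarithms follows from (4). $\square$

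### 4.3. Proof of Theorem 2, point (3)

Let $\kappa=2mH$ be finite, and let $\beta\ge1$ be an integer to be chosen later. Take
$$b(y)=2\theta\cos((1+\beta)y),\quad\theta\in[0,1],\qquad f(y)=e^{\mathrm i\beta y}.$$
The preceding results apply to this complex $f$ by linearity. Let $\bar F_\theta(h)$ be the average of $F_1(h)=\mathrm E[e^{\mathrm i(X_t+\beta X_{t+h})}]$ over the three initial values $x=2\pi j/(3(1+\beta))$, $j=0,1,2$. Both $e^{\mathrm i(1+\beta)x}$ and $e^{2\mathrm i(1+\beta)x}$ have average zero. In particular, $\bar F_0=0$.

(i) *Reduction to first order in $\theta$.* Put $G_\theta=\bar F_\theta/\theta$ for $\theta>0$, and $G_0=\partial_\theta\bar F_\theta|_{\theta=0}$. By Lemma 1 with $v=\theta$, the function $G_\theta(h)$ is Lipschitz in $\theta$, uniformly in $h\le1$.

Fix $N>4(\kappa+1)$ with $N\notin\Lambda$. The constant in Lemma 5 is uniform in $\theta$, so $|\mathcal R_{a,h}G_\theta|\le Ch^{N/4}$ for $\theta\ge h^{N/4}$. The Lipschitz bound extends this estimate to all $\theta\in[0,1]$. By Lemma 3 in the space $C([0,1];\mathbb C)$, the function $G_\theta$ has an expansion beyond order $\kappa+1$, with coefficients that are continuous in $\theta$.

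It is enough to show that the coefficient of $h^{\kappa+1}\log h$ in $G_0$ is non-zero. Indeed, the same is then true of $\bar F_\theta$ for small $\theta>0$. Since
$$F_1(h)=\mathrm E\big[e^{\mathrm iX_t}\big(f(X_t)+\widetilde P_tf(h)\big)\big],$$
point (3) follows for one of the three values of $x$ and one of the functions $\cos(\beta\,\cdot)$, $\sin(\beta\,\cdot)$.

(ii) *Computation of $G_0$.* At $\theta=0$, we have $\partial_\theta X_s=2\int_0^s\cos((1+\beta)(x+B_r))\,\mathrm dr$. Averaging over $x$ gives
$$G_0(h)=\mathrm i\Big(\int_0^t+\,\beta\int_0^{t+h}\Big)\mathrm E\big[e^{\mathrm i(B_t+\beta B_{t+h}-(1+\beta)B_r)}\big]\,\mathrm dr .$$
Let $c=(1+\beta)/2$. The Gaussian variable in the exponent has variance $2c\big(|t-r|^{2H}+\beta|t+h-r|^{2H}\big)-\beta h^{2H}$. With $\psi=u^{2H}+\beta(u+h)^{2H}$, we get
$$G_0(h)=\mathrm i\,e^{\beta h^{2H}/2}\Big\{(1+\beta)\int_0^te^{-c\psi}\,\mathrm du+\beta h\int_0^1e^{-ch^{2H}(u^{2H}+\beta(1-u)^{2H})}\,\mathrm du\Big\}.$$
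The prefactor and the last integral are entire functions of $h^{2H}$. Only the first integral can produce a logarithm.

Write
$$e^{-c\psi}=\sum_{j=0}^m\frac{(-c\psi)^j}{j!}+\psi^{m+1}\chi(\psi),$$
with $\chi$ entire. The $h$-derivative of order $\kappa+1$ of the last term is $O((u+h)^{2H-1})$, hence bounded. This term contributes a polynomial in $h$ plus $O(h^{\kappa+1})$.

Now consider $\int_0^t\psi^j\,\mathrm du$ for $1\le j\le m$. The range $u<2h$ gives a multiple of $h^{2Hj+1}$. For $u>2h$,
$$\psi^j=\sum_{n\ge0}g_{j,n}\,h^nu^{2Hj-n},\qquad\text{where}\quad\sum_{n\ge0}g_{j,n}z^n=\big(1+\beta(1+z)^{2H}\big)^j .$$
Integrating term by term over $[2h,t]$ gives a convergent power series in $h$ and a multiple of $h^{2Hj+1}$, except for a term with $2Hj-n=-1$. By the definition of $\kappa$, such a term occurs only for $j=m$ and $n=\kappa+1$. It contributes $g_{m,\kappa+1}h^{\kappa+1}\log(t/(2h))$.

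The coefficient of $h^{\kappa+1}\log h$ in $G_0$ is therefore a non-zero multiple of
$$g_{m,\kappa+1}=\sum_{k=0}^m\binom mk\binom{2Hk}{\kappa+1}\beta^k .$$
This is a polynomial in $\beta$ whose linear coefficient $m\binom{2H}{\kappa+1}$ is non-zero, because $2H$ is not an integer. Any positive integer $\beta$ that is not a root completes the proof. $\square$

For instance, if $H=3/4$, then $\kappa=3$ and $m=2$, and $\beta=1$ gives $g_{2,4}=3/64$. A term $h^4\log h$ thus appears for the drift $2\theta\cos 2y$ with small $\theta>0$.
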